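\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{hyperref}
\setcitestyle{authoryear,open={(},close={)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\clip}{clip}
\newcommand{\E}{\mathbf{E}}
\newcommand{\opt}{\text{\rm IC-OPT}}

\title{A Simple Analysis of Scoring Rules for Multi-dimensional Effort}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof that simple scoring rules are approximately optimal for incentivizing multi-dimensional effort. \citet*{HSLW-23} proved that, in the knapsack scoring problem, either a truncated separate scoring rule or a threshold scoring rule is a $1091$-approximation. We show that a truncated separate scoring rule on its own is a $54$-approximation. The proof cuts any incentivizable set of tasks into at most $54$ parts, each of which is incentivized by such a rule. The rule is analyzed by linearity of expectation, and the optimal mechanism is bounded by considering two deviations of the agent. Standard knapsack algorithms give ratios of $55$ for additive values and $54e/(e-1)$ for monotone submodular values in polynomial time.
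\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper revisits the problem of grading a student whose effort cannot be seen. An instructor has a collection of tasks, each tested by one true-or-false question. Studying a task is costly and reveals its answer with some probability. The instructor wants the student to study a valuable set of tasks, and her only instrument is a grade between $0$ and $1$. This is the \emph{knapsack scoring problem} of \citet*{HSLW-23}. Their main theorem says that one of two simple rules, a truncated sum of per-task scores or a threshold rule, always obtains a $1/1091$ fraction of the optimal value.\footnote{This is Theorem 5.1 of arXiv:2211.03302, whose numbering we use throughout. It also asserts that the ratio $1091$ is attained in polynomial time for additive values, and the ratio $1091e/(e-1)$ for submodular values.}

Their proof sorts the tasks into four classes. The first is handled by the truncated sum and Bernstein's inequality, the second by a single task, and the last two by the threshold rule. One of the last two classes also needs an upper bound on the optimal mechanism, which is derived by a case analysis of conditional scores and a deletion argument. We give a proof with one scoring rule and no concentration inequality. It uses no lemma of theirs as a black box, and it lowers the ratio to $54$.

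When does a truncated sum reward effort? Start the student at half of the maximum grade, and let him win or lose a stake on each question that he answers. Truncation takes away some of the reward for a correct answer. The fraction taken away is at most the fraction of the remaining half that his other answers have already earned. This bound is linear, so only its expectation matters. It stays useful even for tasks that need almost the whole range of grades, and so the threshold rule is not needed.

Why can no other rule do much better? Consider a task that needs almost the whole range of grades. A student who does not know its answer must expect about half of the maximum grade, nearly regardless of what else he knows. Now take a group of other tasks that are fairly likely all to reveal nothing. The student can skip the whole group along with the demanding task and still expect about half. Since the demanding task leaves him almost no surplus, the group must cost almost nothing. Up to a constant factor, this is the same condition under which the truncated sum works.

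\paragraph{Related Work}

The closest work is \citet*{HSLW-23}, and we know of no other proof of their theorem. Several of our ingredients come from their paper. Our rule has the form of their truncated scoring mechanism, which adds scaled copies of the single-task rule of \citet*{HLSW-20} and centers the sum at half of the budget. Its properness rests on the same symmetry of random guesses. They also introduced the idea that one pivotal task restricts all the others, and the enumeration of this task in the algorithm. Inequalities \eqref{eq:guess} and \eqref{eq:skip one} below appear, in other notation, in the proof of their Lemma 5.2, and holding the effort on the remaining tasks fixed is the idea of their Lemma 2.4. What we add is a choice of stakes with the linear bound \eqref{eq:linear}, the joint deviation \eqref{eq:skip all} that completes the upper bound in one step, and the partition that combines the two.

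The original analysis was modeled on the result of \citet*{BILW-20} for bundling and selling separately. Our partition instead uses the Next Fit Decreasing rule for open-end bin packing, in which a bin may overflow as long as removing any one item makes it fit \citep*[see][]{EL-08,eps-21}. The only results that we use without proof are approximation algorithms for knapsack, and they are needed only for the claims about running time.

\citet*{STT-26} study contracts for one agent with many tasks. Among other results, they give a constant approximation to the smallest budget that induces effort on all of a set of independent tasks. Their principal observes which tasks succeed, so their agent makes no report and cannot guess.

\paragraph{Future Directions}

We chose the constants to keep the arithmetic short, and we do not know the best ratio for truncated separate scoring rules. This paper treats only the approximation theorem for simultaneous effort. \citet*{HSLW-23} separately prove NP-hardness and a guarantee for sequential effort, and they ask about general information structures. For that question both halves of our argument would need to change, since both use that an informative signal reveals the state exactly.

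\section{Preliminaries}
\label{sec:prelim}

We work in the static effort model of \citet*{HSLW-23}. Each task $i\in[n]$ has a state $\omega_i\in\{0,1\}$, and the states are independent and uniform. Effort on task $i$ costs the agent $c_i\geq 0$ and \emph{reveals} the task with probability $p_i$, independently of the states and of the other tasks. The agent's signal is $\sigma_i=\omega_i$ if task $i$ is revealed, and $\sigma_i=\bot$ otherwise. No task is revealed without effort. We write $\omega\sim\sigma$ for the posterior given $\sigma\in\{0,1,\bot\}^n$, under which the unrevealed states are still independent and uniform. For a set $T$ of tasks, let $c(T)=\sum_{i\in T}c_i$, $T+i=T\cup\{i\}$, and $T-i=T\setminus\{i\}$.

A \emph{mechanism} consists of a recommendation set $\Psi\subseteq[n]$ and a scoring rule $S$, which pays $S(\sigma,\omega)\in[0,1]$ for report $\sigma$ in state $\omega$.

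\begin{definition}
The rule $S$ is \emph{proper} if $\E_{\omega\sim\sigma}[S(\sigma,\omega)]\geq \E_{\omega\sim\sigma}[S(\sigma',\omega)]$ for all $\sigma,\sigma'$. Let $U(T)$ be the expected score of an agent who exerts effort on $T$ and reports truthfully. The mechanism $(S,\Psi)$ is \emph{incentive compatible} if $S$ is proper and
\[
U(\Psi)-c(\Psi)\geq U(T)-c(T)\qquad\text{for all }T\subseteq[n].
\]
A set $\Psi$ is \emph{incentivizable} if some such mechanism recommends it.
\end{definition}

The principal's valuation $v$ is non-negative and submodular, with $v(\emptyset)=0$. In particular, $v(A\cup B)\leq v(A)+v(B)$. The knapsack scoring problem asks for an incentive compatible mechanism that maximizes $v(\Psi)$, and its optimal value is denoted by $\opt$. Taking $T=\emptyset$ in the definition shows that every incentivizable set has $c(\Psi)\leq 1$.

\begin{definition}[\citealp*{HSLW-23}]
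\label{def:truncated}
A \emph{truncated separate scoring rule} with budget $1$ is a rule of the form
\[
S(\sigma,\omega)=\min\Big\{1,\max\Big\{0,\,-d+\sum_{i\in[n]}S_i(\sigma_i,\omega_i)\Big\}\Big\},
\]
where $d\geq 0$ and each $S_i$ is a scoring rule for task $i$ alone.
\end{definition}

Two quantities appear throughout the analysis. The \emph{ratio} of task $i$ is $r_i=2c_i/p_i$.\footnote{We set $r_i=0$ if $c_i=0$, and $r_i=\infty$ if $c_i>0=p_i$. Thus $p_ir_i=2c_i$ whenever $r_i$ is finite.} It measures how much of the range of scores the task needs on its own. The \emph{open-end cost} of a set is its cost without its cheapest task:
\[
\bar c(T)=\max_{i\in T}c(T-i),\qquad \bar c(\emptyset)=0.
\]
It is zero for singletons and does not increase when tasks are removed. The next lemma is the usual analysis of Next Fit Decreasing.

\begin{lemma}
\label{lem:split}
For any integer $k\geq 1$, any set $T$ can be partitioned into at most $k$ parts, each with open-end cost at most $c(T)/k$.
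\end{lemma}
\begin{proof}
Take the tasks in non-increasing order of cost. Add them to the current part until its cost exceeds $c(T)/k$, and then start a new part. The last task in a part is its cheapest, and without it the part costs at most $c(T)/k$. Every part except the last costs more than $c(T)/k$, so there are at most $k$ parts.
\end{proof}

For the claims about running time, the numerical inputs are rational and $v$ is given by a value oracle.

\begin{lemma}[\citealp*{IK-75,svi-04}]
\label{lem:knapsack}
Consider maximizing a non-negative function $f(T)$, with $f(\emptyset)=0$, subject to $c(T)\leq C$. If $f$ is additive, a $(1+\epsilon)$-approximation can be found in polynomial time for any fixed $\epsilon>0$. If $f$ is monotone and submodular, an $e/(e-1)$-approximation can be found in polynomial time.
\end{lemma}

\section{Truncated Scoring: Scaling the Stakes}
\label{sec:truncated}

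In this section, we give a sufficient condition for a truncated separate scoring rule to incentivize a set of tasks. The idea is to inflate the stake on every task by a factor $1/\rho$. The agent then works as long as truncation takes away at most a $1-\rho$ fraction of his reward, and this holds when the total cost is small.

\begin{definition}
\label{def:light}
For a \emph{level} $\rho\in(0,1]$, a set $\Psi$ is \emph{$\rho$-light} if $r_i\leq\rho$ for all $i\in\Psi$ and
\[
\bar c(\Psi)\leq \frac{\rho(1-\rho)}{2}.
\]
\end{definition}

\begin{figure}[ht]
\centering
\fbox{\parbox{0.95\textwidth}{
\textbf{Truncated Scoring Mechanism} for a $\rho$-light recommendation set $\Psi$
\begin{itemize}
\item The \emph{stake} of task $i$ is $a_i=r_i/\rho\in[0,1]$ if $i\in\Psi$, and $a_i=0$ otherwise.
\item Let $x_i=1$ if the report on task $i$ equals $\omega_i$, let $x_i=0$ if it is $\bot$, and let $x_i=-1$ otherwise.
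\item With $\clip(z)=\min\{1,\max\{-1,z\}\}$, pay
\[
S=\frac12+\frac12\clip\Big(\sum_{i\in[n]}a_ix_i\Big).
\]
\end{itemize}
}}
\caption{The truncated scoring mechanism at level $\rho$.}
\label{fig:mechanism}
\end{figure}

The rule in Figure~\ref{fig:mechanism} fits Definition~\ref{def:truncated} with $S_i=(1+a_ix_i)/2$ and $d=(n-1)/2$. When all stakes in $\Psi$ equal $1$, a truthful agent gets $1$ if some task in $\Psi$ is revealed and $1/2$ otherwise. These are also his scores under the threshold rule used in the original proof.

\begin{lemma}
\label{lem:light}
If $\Psi$ is $\rho$-light, then the mechanism in Figure~\ref{fig:mechanism} is incentive compatible.
\end{lemma}
\begin{proof}
We check the agent's report first and his choice of effort second.

\medskip\noindent\textbf{Proper.}
Fix a signal, and let $s\geq0$ be the total stake of the revealed tasks. For the truthful report, the clipped sum is $\min\{1,s\}$. For any other report, $\sum_i a_ix_i\leq s+Z$, where $Z$ is the contribution of the unrevealed tasks. Flipping all unrevealed states negates $Z$, so $Z$ and $-Z$ have the same distribution. Since $\clip$ is odd,
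\[
\E[\clip(s+Z)]=\tfrac12\,\E[\clip(Z+s)-\clip(Z-s)]\leq\min\{1,s\},
\]
where the inequality holds because $\clip$ is $1$-Lipschitz with values in $[-1,1]$. As $\clip$ is non-decreasing, no report is better than the truth.

\medskip\noindent\textbf{Effort Set.}
Tasks outside $\Psi$ do not affect the score, so the agent loses nothing by dropping them. It therefore suffices to show that $U(T+i)-U(T)\geq c_i$ for all $i\in\Psi$ and $T\subseteq\Psi-i$. The missing tasks of $\Psi$ can then be added one at a time without loss.

Let $s$ be the random total stake revealed by effort on $T$. Since $p_ja_j=2c_j/\rho$ for $j\in\Psi$ and $c(T)\leq\bar c(\Psi)$, we have $\E[s]=2c(T)/\rho\leq1-\rho$. For every value of $s$,
\begin{equation}
\label{eq:linear}
\min\{1,s+a_i\}-\min\{1,s\}\geq a_i(1-s).
\end{equation}
Indeed, for $s\leq1$ the left side is $\min\{a_i,1-s\}$, and the minimum of two numbers in $[0,1]$ is at least their product. For $s>1$ the left side is zero and the right side is at most zero. Task $i$ is revealed with probability $p_i$, independently of $s$, so
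\[
U(T+i)-U(T)\geq\frac{p_ia_i}{2}\,\big(1-\E[s]\big)\geq\frac{c_i}{\rho}\cdot\rho=c_i.\qedhere
\]
\end{proof}

As a by-product, Lemma~\ref{lem:light} gives the bicriteria guarantee of \citet[Theorem 4.2]{HSLW-23} with budget $8$ in place of $11$. If $c(\Psi)\leq1$ and all ratios are at most $1$, then $\Psi$ becomes $\frac12$-light when the costs are divided by $8$. Multiplying the resulting rule by $8$ incentivizes $\Psi$ at the original costs.

\section{Value Approximation}
\label{sec:approximation}

In this section, we prove the approximation theorem by cutting the optimal recommendation set into a constant number of light sets. Only the levels in
\[
\mathcal R=\{2/3\}\cup\{r_i: 2/3<r_i\leq1\}
\]
are needed, so a good light set can be found by the enumeration in Figure~\ref{fig:set}.

For tasks with ratio at most $2/3$, the bound $c(\Psi)\leq1$ is all that we use. For ratios close to $1$, a light set has very little room, and we must show that the optimal mechanism is restricted in the same way.

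\begin{figure}[ht]
\centering
\fbox{\parbox{0.95\textwidth}{
\textbf{Recommendation set $\Psi$ and level $\rho$} for the truncated scoring mechanism

\smallskip
For each level $\rho\in\mathcal R$ and each task $j$ with $r_j\leq\rho$:
\begin{itemize}
\item let $G=\{i\neq j: r_i\leq\rho\text{ and }c_i\geq c_j\}$;
\item run a knapsack algorithm to maximize $v(T+j)$ over $T\subseteq G$ with $c(T)\leq\rho(1-\rho)/2$.
\end{itemize}
Output the most valuable set $T+j$ found, with its level. If there is none, output $\emptyset$ with level $1$.
}}
\caption{Procedure for finding a valuable light set.}
\label{fig:set}
\end{figure}

\begin{theorem}
\label{thm:main}
Every instance of the knapsack scoring problem has an incentive compatible mechanism with a truncated separate scoring rule and value at least $\opt/54$. In polynomial time, one can compute a mechanism of this form that is a $55$-approximation for additive values, and a $54e/(e-1)$-approximation for monotone submodular values.
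\end{theorem}

Allowing a threshold rule as an alternative can only help the principal, so Theorem~\ref{thm:main} implies the main theorem of \citet*{HSLW-23}. We begin with the restriction that one task places on the others.

\begin{lemma}
\label{lem:upper}
Let $\Psi$ be incentivizable, let $i\in\Psi$ have $c_i>0$, and let $T\subseteq\Psi-i$. Let $q=\prod_{j\in T}(1-p_j)$. Then $r_i\leq1$ and
\[
2q\,c(T)\leq(1+q)(1-r_i).
\]
\end{lemma}
\begin{proof}
Fix an incentive compatible mechanism $(S,\Psi)$. Throughout, the agent exerts effort on $\Psi\setminus(T+i)$ and on no task outside $\Psi$. For $K\subseteq T+i$, let $u(K)\in[0,1]$ be his expected truthful score when the revealed tasks within $T+i$ are exactly $K$. For $K\subseteq T$, let $\Delta(K)=u(K+i)-u(K)$.

An agent who does not know $\omega_i$ can report a uniformly random guess. He is right with probability $1/2$, and his score is non-negative when he is wrong. Properness thus gives $u(K)\geq u(K+i)/2$, and hence
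\begin{equation}
\label{eq:guess}
\Delta(K)\leq u(K)\qquad\text{and}\qquad\Delta(K)\leq 1/2.
\end{equation}
Now let $K$ be the random set revealed by effort on $T$, which is empty with probability $q$. We consider two deviations.

First, the agent can skip task $i$. This saves $c_i=p_ir_i/2$ and loses $p_i\E[\Delta(K)]$, so $\E[\Delta(K)]\geq r_i/2$. By \eqref{eq:guess}, this implies both $r_i\leq1$ and $r_i/2\leq q\,u(\emptyset)+(1-q)/2$. The latter rearranges to
\begin{equation}
\label{eq:skip one}
q\,\big(1-2u(\emptyset)\big)\leq1-r_i.
\end{equation}

Second, the agent can skip all of $T+i$ and expect the score $u(\emptyset)$. Therefore
\[
u(\emptyset)+c(T)+c_i\leq U(\Psi)=\E[u(K+i)]-(1-p_i)\,\E[\Delta(K)]\leq1-(1-p_i)\frac{r_i}{2}.
\]
After substituting $c_i=p_ir_i/2$, the terms with $p_i$ cancel and leave
\begin{equation}
\label{eq:skip all}
2c(T)\leq(1-r_i)+\big(1-2u(\emptyset)\big).
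\end{equation}
Multiplying \eqref{eq:skip all} by $q$ and applying \eqref{eq:skip one} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Psi^*$ be an optimal incentivizable set. We may assume that $v(\Psi^*)>0$. We first prove the ratio $54$ and then turn to computation.

\medskip\noindent\textbf{Partition.}
Since $c(\Psi^*)\leq1$, Lemma~\ref{lem:split} partitions $\Psi^*$ into at most $9$ blocks with open-end cost at most $1/9$. We cut each block $B$ into at most $6$ light sets.
\begin{enumerate}
\item The tasks of $B$ with ratio at most $2/3$ form a $\frac23$-light set, because $\frac12\cdot\frac23\cdot\frac13=\frac19$.

\item If any tasks of $B$ remain, let $i$ be one with the largest ratio, and let $\rho=r_i>2/3$. Lemma~\ref{lem:upper} gives $\rho\leq1$, so $\{i\}$ is $\rho$-light.

\item Let $T$ be the rest of $B$. Each $j\in T$ has $2/3<r_j\leq\rho$, and so $p_j\leq3c_j$. Also $c(T)\leq c(B-i)\leq1/9$. By the union bound, $q=\prod_{j\in T}(1-p_j)\geq1-3c(T)\geq2/3$. Lemma~\ref{lem:upper}, applied to $\Psi^*$, $i$ and $T$, now gives
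\[
c(T)\leq\frac{1+q}{2q}\,(1-\rho)\leq\frac54\,(1-\rho)\leq4\cdot\frac{\rho(1-\rho)}{2},
\]
where the last step uses $2\rho>4/3>5/4$. By Lemma~\ref{lem:split}, $T$ splits into at most $4$ sets that are $\rho$-light.
\end{enumerate}
Thus $\Psi^*$ is a union of at most $9\cdot(1+1+4)=54$ light sets, all with levels in $\mathcal R$. By subadditivity, one of them, say $L$, has $v(L)\geq\opt/54$. By Lemma~\ref{lem:light}, a truncated separate scoring rule incentivizes $L$.

\medskip\noindent\textbf{Computation.}
The procedure in Figure~\ref{fig:set} solves $O(n^2)$ knapsack instances. In every candidate $T+j$, task $j$ is a cheapest task, so $\bar c(T+j)=c(T)$ and the candidate is $\rho$-light. The resulting mechanism is therefore incentive compatible by Lemma~\ref{lem:light}.

When $\rho$ is the level of $L$ and $j$ is a cheapest task of $L$, the set $T=L-j$ is feasible. An $\alpha$-approximation for knapsack hence yields value at least $\opt/(54\alpha)$. We apply Lemma~\ref{lem:knapsack} to $f(T)=v(T+j)-v(\{j\})$, noting that adding back $v(\{j\})\geq0$ preserves the guarantee. This gives $\alpha=55/54$ for additive values and $\alpha=e/(e-1)$ for monotone submodular values.
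\end{proof}

The partition does not depend on $v$, so the ratio $54$ holds for every non-negative subadditive valuation. Monotonicity is used only to call the algorithm of \citet*{svi-04}, on which the computational claim of \citet*{HSLW-23} also relies. It can be dropped as well. For any non-negative submodular objective under a knapsack constraint, \citet*{LMNS-10} give a randomized polynomial time $(5+\epsilon)$-approximation for any fixed $\epsilon>0$. Applying it to $T\mapsto v(T+j)$ with $\epsilon=1$ gives the ratio $324$ in expectation, which is still below $1091$.

\end{document}
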